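\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\fH}{\mathfrak H}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
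\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The Spectral Gap of Quantum Spin Chains\\ with Boundary Dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Lindblad dynamics of a chain of $L$ quantum spins with bounded nearest neighbour interactions, when dissipation acts on a fixed number of sites. \v Znidari\v c argued in 2015 that the spectral gap of such a generator is at most of order $1/L$. We prove this bound for arbitrary interactions and typical coupling strengths, provided the reservoir is in detailed balance with a stationary state whose energy variance is extensive. We prove it as well for typical unital dissipators. We then show that the bound is false in general: an explicit translation invariant chain with six states per site, coupled to a reservoir at one end site, has a unique faithful steady state and a gap bounded below uniformly in $L$. The uniform gap persists on an open set of boundary dissipators.
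\end{abstract}

\section{Introduction}

Spin chains which evolve unitarily in the bulk and touch Markovian reservoirs at their ends are basic models of relaxation and transport, see the review \cite{LPS}. Their state obeys a Lindblad equation, and the spectral gap $\Delta$ of the generator, or Liouvillian gap, is the asymptotic rate of approach to the steady state. The dependence of $\Delta$ on the length $L$ defines the dynamical exponent of the model.

This dependence is known in solvable cases. The gap is of order $L^{-3}$ or smaller for homogeneous free fermions \cite{P,YS}, and exponentially small in the presence of localization \cite{ZWC}. For chaotic chains, \v Znidari\v c \cite{Z} found numerically gaps as large as $1/L$, and he argued that boundary dissipation cannot produce a larger one. Such a bound is natural, since an extensive amount of energy needs a time of order $L$ to cross a bounded contact. To draw a conclusion about the spectrum, however, one has to identify the relaxation time with $1/\Delta$. Mori and Shirai \cite{MS} showed numerically that this identification fails for these very systems, because the generator is far from normal. Under bulk dissipation the relaxation time can even diverge while the gap stays open \cite{HNHU}, and a size independent gap at strong boundary dissipation has been suggested on perturbative grounds in \cite{Zh}. Recent rigorous work on boundary reservoirs provides upper bounds on mixing times \cite{MRSCT,NP}. To our knowledge, the $1/L$ bound has been neither proved for general interacting chains nor disproved.

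Our purpose is to decide this question. We find that the bound holds for typical equilibrium reservoirs as soon as the energy fluctuations in the steady state are extensive, and that it can fail completely when they are not.

The paper proceeds as follows. The remainder of this section contains the definitions. In Section \ref{secdb} the reservoir satisfies detailed balance, with coupling strength $\gamma$. Theorem \ref{thmdb} shows that every conserved quantity of the Hamiltonian bounds the gap, up to a numerical factor, as it would if the generator were self-adjoint, except on an exponentially small set of values of $\gamma$. Applied to the energy, it shows that the mean of $\Delta$ over $\gamma$ is $O(1/L)$, and that $\Delta=O(\log L/L)$ for almost every fixed $\gamma$, see Corollary \ref{corloc}. Theorem \ref{thmun} gives the same conclusions for unital dissipators, without detailed balance.

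In Section \ref{secmod} we introduce a translation invariant chain with six states per site. It conserves a charge whose weights grow exponentially along the chain, like the quantum breakdown model \cite{L} and the models of \cite{SLRP}. An excitation which borders an empty region becomes a front that leaves a helix of spins behind it. The winding of the helix increases whatever the velocity of the front, and this removes the slow modes that a freely moving particle would have. The precise statement is the positive commutator estimate of Proposition \ref{mourre}. In Section \ref{secgap} we couple the first site to a reservoir at any fugacity $0<\kappa<1$, with any strength, and prove in Theorem \ref{thmgap} that the gap is bounded below uniformly in $L$, also after an arbitrary small change of the dissipator.

These results have two limitations. The upper bounds concern typical dissipators, not each of them, and they do not cover chains driven by two different non-unital reservoirs. The lower bound concerns the spectrum: the mixing time of our example is exponential in $L$.

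Several of our tools are classical. Section \ref{secdb} rests on Vesentini's theorem \cite{Ve}; the use of subharmonicity in a parameter is familiar from Herman's work on Lyapunov exponents \cite{H}. Positive commutators \cite{M}, and their exponentiation to obtain resonance free regions \cite{BCD}, come from scattering theory. Lemma \ref{hypo} is a hypocoercive estimate in the sense of \cite{Vi}; see \cite{FLT,LL} for hypocoercivity of Lindbladians.

\subsection{Notation}

All Hilbert spaces are finite dimensional. Given $\cH$, we denote by $\fH$ the space of operators on $\cH$, with scalar product $\bra\xi,\zeta\ket=\tr\xi^*\zeta$. Linear maps on $\fH$ are called superoperators; their adjoints, norms and order refer to this scalar product. We set $\re M=(M+M^*)/2$ and $\im M=(M-M^*)/2i$, and $|\Omega|$ is the Lebesgue measure of a set $\Omega$.

For a chain, $\cH=(\C^d)^{\otimes L}$, and $\fH$ is the tensor product of $L$ one-site factors. The bond $x$, with $1\le x<L$, is the pair of sites $(x,x+1)$. An index $x$ places a one-site operator on the site $x$, and a two-site operator on the bond $x$.

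\subsection{The Dynamics}

A Lindbladian is the generator of a semigroup of completely positive trace preserving maps. We study
\begin{equation}
\cL=-i\Lambda+\cD,\qquad \Lambda=[H,\,\cdot\,],
\end{equation}
where $H=H^*$ and the dissipator $\cD$ is a Lindbladian. The range of $\cL$ consists of traceless operators. For any superoperator with this property we define
\begin{equation}
\Delta(\cL)=-\max\big\{\re\lambda\ :\ \lambda\in\spec \cL|_{\{\tr\xi=0\}}\big\}.
\end{equation}
For a Lindbladian $\Delta\ge0$, and $\Delta>0$ exactly when all states converge to a unique steady state.

\subsection{The reference state}

Let $\sigma$ be a faithful density matrix which commutes with $H$, and put
\begin{equation}
\cI\xi=\sigma^{1/4}\xi\sigma^{1/4},\qquad \widehat\cD=\cI^{-1}\cD\cI,\qquad
\widehat\cL=\cI^{-1}\cL\cI=-i\Lambda+\widehat\cD .
\end{equation}
The superoperator $\Lambda$ is self-adjoint, and $\cI^{-1}$ maps the traceless operators onto $\fH_0=\{\sigma^{1/2}\}^\perp$. We say that $\cD$ is in \emph{detailed balance} with $\sigma$ if $\widehat\cD$ is self-adjoint. In that case
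\begin{equation}\label{db}
\widehat\cD\le0,\qquad \widehat\cD\,\cI=\cI\,\cD^*,\qquad \cL\sigma=0 .
\end{equation}
For $O=O^*$ we write $\Var_\sigma(O)=\tr\sigma O^2-(\tr\sigma O)^2$.

\subsection{General properties}

Two facts about non-normal matrices will be needed. The first is Vesentini's theorem, by which the logarithm of the spectral radius of a holomorphic matrix function is subharmonic \cite{Ve}, \cite[Section 6.4]{R}. Applied to $e^{M(z)}$, it gives

\begin{lem}\label{ves}
If $M(z)$ is a holomorphic matrix function, then $-\max\re\spec M(z)$ is continuous and superharmonic.
\end{lem}

The second is a special case of an inequality of Ky Fan \cite{F}.

\begin{lem}\label{fan}
Let $\cM$ be similar to a Lindbladian $\cL$. If $\re\cM\le-a(1-\Pi)+b$, where $a\ge0$ and $\Pi$ is an orthogonal projection of rank one, then $\Delta(\cL)\ge a-2b$.
\end{lem}
\begin{proof}
Counted with multiplicity, the eigenvalues of $\cM$ include $0$ and a number $\lambda$ with $\re\lambda=-\Delta$. By Schur triangularization they equal $\bra e_j,\cM e_j\ket$ for two orthonormal vectors $e_1,e_2$. Add the real parts and use $\|\Pi e_1\|^2+\|\Pi e_2\|^2\le1$.
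\end{proof}

\section{Reservoirs in Detailed Balance}\label{secdb}

We begin with an upper bound which requires no locality. Let $\cD$ be in detailed balance with $\sigma$, and write $\Delta(\gamma)=\Delta(-i\Lambda+\gamma\cD)$.

\begin{thm}\label{thmdb}
Let $O=O^*$ be non-scalar and commute with $H$ and $\sigma$, and set
\[
q=-\frac{\tr\big(\sigma O\,\cD^*(O)\big)}{\Var_\sigma(O)} .
\]
Then, for all $\Gamma>0$ and $s>0$,
\begin{equation}\label{tail}
\big|\{\gamma\in(0,\Gamma]\ :\ \Delta(\gamma)>s\,\Gamma q\}\big|\le4e\,\Gamma e^{-2s},
\qquad
\frac1\Gamma\int_0^\Gamma\Delta(\gamma)\,d\gamma\le2\Gamma q .
\end{equation}
\end{thm}

\begin{rem}
Perturbation theory gives $\Delta(\gamma)\le\gamma q+o(\gamma)$ as $\gamma\to0$, compare \cite{Z,LL}, but its range of validity is governed by the level spacing of $H$. The constants in \eqref{tail} depend neither on $H$ nor on $\dim\cH$.
\end{rem}

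\begin{proof}
Both $\Lambda$ and $\widehat\cD$ leave $\fH_0$ invariant, and we restrict them to it. The vector $\xi=(O-\tr\sigma O)\sigma^{1/2}$ belongs to $\ker\Lambda$ and satisfies $\bra\xi,\widehat\cD\xi\ket=-q\|\xi\|^2$ by \eqref{db}. The compression of $\widehat\cD$ to $\ker\Lambda$ is self-adjoint, so it has an eigenvalue $\lambda\ge-q$. Since $0$ is a semisimple eigenvalue of $\Lambda$, the matrix $-i\Lambda+\gamma\widehat\cD$ has an eigenvalue $\gamma\lambda+o(\gamma)$, see \cite[Section II.2.3]{K}. Thus
\begin{equation}\label{weak}
\limsup_{\gamma\downarrow0}\Delta(\gamma)/\gamma\le q .
\end{equation}

Now let the coupling be complex. For $\re z\ge0$ we have $\re(-i\Lambda+z\widehat\cD)=(\re z)\widehat\cD\le0$. Hence $\Delta(z)$ is non-negative on the right half-plane, and it is superharmonic by Lemma \ref{ves}. Let $\Omega\subset(0,\Gamma]$ be compact with $|\Omega|>0$ and $\mu=\min_\Omega\Delta>0$. The Green potential
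\[
p(z)=\int_\Omega\log\Big|\frac{z+t}{z-t}\Big|\,dt
\]
is continuous on the closed half-plane, harmonic off $\Omega$, and vanishes on the imaginary axis and at infinity. For $z\in\Omega$, rearrangement gives
\[
p(z)\le\int_{-|\Omega|/2}^{|\Omega|/2}\log\frac{2\Gamma}{|t|}\,dt=|\Omega|\log\frac{4e\Gamma}{|\Omega|}=:p_0 .
\]
By the minimum principle on the complement of $\Omega$, we get $\Delta\ge\mu p/p_0$ on the whole half-plane. As $\gamma\downarrow0$, $p(\gamma)/\gamma$ tends to $\int_\Omega2\,dt/t\ge2|\Omega|/\Gamma$. Therefore \eqref{weak} implies
\[
q\,\log\frac{4e\Gamma}{|\Omega|}\ge\frac{2\mu}{\Gamma}.
\]
If $q=0$, no such $\Omega$ exists and $\Delta$ vanishes on $(0,\Gamma]$. Otherwise $\mu>s\Gamma q$ forces $|\Omega|\le4e\Gamma e^{-2s}$, and the first estimate follows by inner regularity. The second follows from $\int_0^\infty\min(1,4e^{1-2s})\,ds=1+\log2$.
\end{proof}

For the rest of this section we consider a sequence of chains with
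\begin{equation}\label{chain}
H=\sum_{x=1}^{L-1}h_x,\qquad \|h_x\|\le1,\qquad \Var_\sigma(H)\ge cL,
\end{equation}
for some $c>0$ and all large $L$. The self-adjoint two-site terms $h_x$ may depend on $x$ and $L$. The dissipator is a fixed Lindbladian on $(\C^d)^{\otimes\ell}$, acting on any $\ell$ of the sites.

\begin{cor}\label{corloc}
Assume \eqref{chain} and let $\cD$ be in detailed balance with $\sigma$. Then \eqref{tail} holds with $q$ replaced by $C/L$, where $C$ depends on $\cD$ and $c$ only. For almost every $\gamma>0$, $\Delta(\gamma)=O(\log L/L)$ as $L\to\infty$.
\end{cor}
\begin{proof}
Take $O=H$, and let $H_\partial$ be the sum of the at most $2\ell$ terms $h_x$ which meet the dissipative sites. Then $\cD^*(H-H_\partial)=0$, so that $\cI(H-H_\partial)\in\ker\widehat\cD$. Hence
\[
q\Var_\sigma(H)=-\bra\cI H_\partial,\cI\cD^*H_\partial\ket\le\|H_\partial\|\,\|\cD^*H_\partial\| ,
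\]
with operator norms on the right, and these are bounded in $L$. For the last claim, take $s=\log L$ and apply the Borel--Cantelli lemma for each integer $\Gamma$.
\end{proof}

\begin{rems}
i) If $\sigma$ is the normalized trace, every dissipator given by self-adjoint jump operators is in detailed balance. If moreover $h_x=h$ is fixed, the variance is extensive unless $h$ has the trivial form $a\otimes1-1\otimes a+\mathrm{const}$.\\
ii) On any lattice of bounded degree the same proof applies, with $L$ replaced by the number of sites.\\
iii) If $H$ and the jump operators share a conserved quantity, as for the boundary dephasing of \cite{MS}, Theorem \ref{thmdb} can be applied in each of its eigenspaces.
\end{rems}

\subsection{Application to Unital Dissipators}

Let $\sigma$ be the normalized trace, so that $\widehat\cD=\cD$. Let $\mathfrak V$ be the real vector space of Hermiticity preserving superoperators on $\ell$ sites with $\cD(1)=\cD^*(1)=0$, and let $\mathfrak U\subset\mathfrak V$ be the convex cone of unital Lindbladians. Denote by $E$ the completely depolarizing channel on these sites, which is an orthogonal projection. Its Choi matrix is positive definite, so $\cD_0=E-1$ is an interior point of $\mathfrak U$.

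\begin{thm}\label{thmun}
Assume \eqref{chain} for the normalized trace. For each compact subset $\mathfrak K$ of the interior of $\mathfrak U$ there is a constant $C$ such that, for all large $L$ and all $s>0$,
\[
\big|\{\cD\in\mathfrak K\ :\ \Delta(-i\Lambda+\cD)>s/L\}\big|\le Ce^{-s/C}.
\]
In particular, $\Delta=O(\log L/L)$ for almost every $\cD\in\mathfrak U$.
\end{thm}
\begin{proof}
There is $c_1>0$ such that $\cD-c_1\cD_0\in\mathfrak U$ for all $\cD\in\mathfrak K$. Unital channels are contractions of $\fH$, so $\re\cD\le-c_1(1-E)$. Every $\cE\in\mathfrak V$ satisfies $\cE=(1-E)\cE(1-E)$. Therefore
\[
\|\cD-\gamma\cD_0\|^2\le\gamma^2-2c_1\gamma+\|\cD\|^2 ,
\]
and we can fix $\Gamma>0$ and $0<\theta<1$ such that $\|\cD-\gamma\cD_0\|\le\theta\gamma$ for all $\cD\in\mathfrak K$ and $\gamma\in[\Gamma/2,\Gamma]$. By Corollary \ref{corloc}, some $\gamma_0\in[\Gamma/2,\Gamma]$, depending on $L$, satisfies $\Delta(-i\Lambda+\gamma_0\cD_0)\le C_1/L$.

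For $\cE\in\mathfrak V$ with $\|\cE\|=1$, the function
\[
f(z)=\Delta\big(-i\Lambda+\gamma_0(\cD_0+z\cE)\big)
\]
is non-negative and superharmonic on the unit disc, and $f(0)\le C_1/L$. Suppose $f>s/L$ on a compact set $\Omega\subset[0,\theta]$ of positive measure. The potential $\int_\Omega\log|(1-tz)/(z-t)|\,dt$ vanishes on the unit circle, is at most $|\Omega|\log(2e/|\Omega|)$ on $\Omega$, and is at least $|\Omega|\log(1/\theta)$ at $z=0$. The minimum principle gives
\[
\frac{C_1}L\ge f(0)\ge\frac sL\,\frac{\log(1/\theta)}{\log(2e/|\Omega|)},\qquad\text{that is,}\qquad|\Omega|\le2e\,\theta^{s/C_1}.
\]
Integration over $\cE$, in polar coordinates centred at $\gamma_0\cD_0$, proves the estimate. The last claim follows from the Borel--Cantelli lemma, since the boundary of a convex set is null.
\end{proof}

\section{A Chain with an Exponential Charge}\label{secmod}

We now construct the Hamiltonian of the counterexample. The one-site space is $\C^6$, with orthonormal basis $|0\ket,|1\ket,|2\pm\ket,|3\pm\ket$. The occupation number $n$ is the first label, and $P$ is the projection onto $n=3$. We define Pauli matrices on the subspace $n=2$, and extend them by zero:
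\[
X|2\pm\ket=\pm|2\pm\ket,\qquad Z|2\pm\ket=|2\mp\ket,\qquad Y=iXZ .
\]
On two sites, let
\begin{equation}
S=\sum_\pm|3\pm,2+\ket\bra0,3\pm|,\qquad
T=\sum_\pm|3\pm,1\ket\bra0,2\pm|+|3+,0\ket\bra0,1| ,
\end{equation}
and $V=S+\frac12T$. The partial isometries $S$ and $T$ have orthogonal initial spaces and orthogonal ranges. The Hamiltonian is
\begin{equation}\label{model}
H=H_1+H_0,\qquad H_1=\sum_{x=1}^{L-1}(V_x+V_x^*),\qquad H_0=\omega\sum_{x=1}^LZ_x,\qquad\omega=\frac1{500}.
\end{equation}
We set $V_0=V_L=S_L=0$. Since $V_x$ changes $n_x$ from $0$ to $3$ and lowers $n_{x+1}$ by one, every term of $H$ commutes with the charge
\[
Q=\sum_{x=1}^L3^{x-1}n_x .
\]
The sum restricted to $x\le r$ is denoted by $Q_{\le r}$.

In a configuration $0\cdots0\,3\,2\cdots2$, the letter $3$ is a front. When it moves to the left it leaves a spin with $X=1$, which then precesses under $H_0$. We measure the velocity of the front and the twist of the spins behind it by
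\begin{equation}
J=i(V^*-V),\qquad K=P\otimes Y+X\otimes Y-Y\otimes X,\qquad g=20J+K .
\end{equation}
Finally, $A_x$ denotes the projection onto $\{n_x=0,\ n_{x+1}\ne0\}$, so that $V_x=P_xV_xA_x$. In this section $C$ stands for numerical constants, unless stated otherwise.

\subsection{Charge Sectors}

Consider the sector $Q=m$. Write $m=\sum_{x\ge1}3^{x-1}m_x$ in base three, and put $m_0=0$. We call the bond $x$ \emph{regular} if $m_{x-1}=m_x\in\{0,2\}$. A \emph{run} is a maximal interval $I=[k,\nu]$ of regular bonds with digit $0$. The bonds adjacent to a run are not regular.

\begin{lem}\label{sector}
The following statements hold in the sector $Q=m$.\\
i) If $x$ is regular and $m_x=2$, then $[H,g_x]=0$.\\
ii) If $I=[k,\nu]$ is a run, the projections $A_x$, $x\in I$, are mutually orthogonal. For $k\le x<\nu$ we have $A_x=P_{x+1}$ and $V_x=S_x$. If $\nu<L-1$, then $A_\nu P_{\nu+1}=0$ and $V_\nu=\frac12T_\nu$.
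\end{lem}
\begin{proof}
In any configuration of the sector, $Q_{\le x}\equiv m$ modulo $3^x$ and $0\le Q_{\le x}<2\cdot3^x$. So $Q_{\le x}=\sum_{y\le x}3^{y-1}m_y+3^xc_x$ with $c_x\in\{0,1\}$ and $c_0=0$, which gives
\begin{equation}\label{carry}
n_x=m_x+3c_x-c_{x-1}.
\end{equation}
i) If $m_{x-1}=m_x=2$, then $c_{x-1}=c_x=0$. Hence $n_{x-1}\in\{1,2\}$ and $n_x=2$, so that $V_{x-1}=V_x=0$ and $g_x=X_xY_{x+1}-Y_xX_{x+1}$. This operator commutes with $H_0$. Its products with $V_{x+1}$ and $V^*_{x+1}$ vanish, since it is supported on $n_{x+1}=2$.

ii) If $m_x=0$, then \eqref{carry} shows that $c_{x-1}\le c_x$, that $n_x=0$ exactly when $c_x=0$, and that $n_x=3$ exactly when $(c_{x-1},c_x)=(0,1)$. Thus for $k\le x<\nu$ both $A_x$ and $P_{x+1}$ project onto $(c_x,c_{x+1})=(0,1)$, while $A_\nu$ requires $c_\nu=0$. These events are disjoint because $c$ is non-decreasing on $I$. If $\nu<L-1$, then $m_{\nu+1}\in\{1,2\}$, and $c_\nu=0$ forces $n_{\nu+1}=m_{\nu+1}$.
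\end{proof}

We want to sum $g_x$ over the runs, with weights which change little when the reservoir changes the charge. For parameters $\eps,\delta\in(0,1]$, let $R_x=\eps(1+\delta)^x$ and $\varrho_x=\dist(m,3^x\Z)$, and set
\begin{equation}\label{weights}
w_x=w_x(m)=\frac{R_x}{R_x+\varrho_x+1}\quad\text{if $x$ is regular},\qquad w_x=0\quad\text{otherwise}.
\end{equation}

\begin{lem}\label{wlem}
i) If $x$ and $x+1$ belong to a run, then $w_x\le w_{x+1}\le(1+\delta)w_x$.\\
ii) The sum of $w_k$ over the left ends $k$ of all runs is at most $54\eps$.\\
iii) For all $m$ and $L$, $\sum_x|w_x(m+1)-w_x(m)|\le(\eps\delta)^{-1}+36\eps$.
\end{lem}
\begin{proof}
The distance $\varrho_x$ is constant on a run, whence i). It is non-decreasing in $x$, and $\varrho_x\ge3^{x-2}$ when $x$ is not regular. Thus $w_k\le27R_k3^{-k}\le27\eps(2/3)^k$ for $k>1$, and this is also true for $k=1$, whence ii). The fraction in \eqref{weights} changes by at most $1/R_x$ when $m$ changes by one, and it differs from $w_x$ by at most $9R_x3^{-x}$. Summing over $x$ gives iii).
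\end{proof}

\subsection{A Positive Commutator}

Define self-adjoint operators on $\cH$ by
\[
G=\sum_xw_x(Q)\,g_x,\qquad F=\sum_xw_x(Q)\,A_x .
\]
In each sector only the runs contribute to $F$, because $n_x=2$ on the other regular bonds.

\begin{prop}\label{mourre}
For all $L$, $\eps$ and $\delta$, we have $i[H,G]\ge(\omega-C\delta)F-C\eps$.
\end{prop}
\begin{proof}
Fix a sector and a unit vector $\psi$ in it, and write $\bra\,\cdot\,\ket$ for the expectation in $\psi$. By Lemma \ref{sector} i), only runs contribute to the commutator. Fix a run $I=[k,\nu]$. For $x\in I$, split $A_x$ according to whether the front is followed by the state $|2+\ket$:
\[
U_x=A_xS_{x+1}S_{x+1}^*,\qquad D_x=A_x-U_x .
\]
These are projections, and $U_\nu=0$. Let $a_x,u_x,d_x$ be the norms of $A_x\psi,U_x\psi,D_x\psi$, so that $a_x^2=u_x^2+d_x^2$. Sums without indicated range are over $I$, and $J_I=\sum w_xJ_x$, $K_I=\sum w_xK_x$.

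We write $\gtrsim$ for an inequality valid up to an error $C(w_k+\delta\sum w_xa_x^2)$. We may thus discard a bounded number of bounded terms with a factor $w_k$ or $w_{k+1}$. By Lemma \ref{wlem} i), we may also replace $w_x$ by a neighbouring weight of $I$ in terms of size $w_xa_ya_z$, where $y,z\in I$ are within distance two of $x$. In view of Lemma \ref{wlem} ii), it suffices to prove
\begin{equation}\label{goal}
\bra i[H,20J_I+K_I]\ket\gtrsim\omega\sum w_xa_x^2 .
\end{equation}
We can assume $\nu>k$. There are four commutators to estimate.

\smallskip
a) We have $V_x^*V_{x+1}=V_{x+1}V_x^*=0$, by inspection of $n_{x+1}$. Hence, with $w_{k-1}=w_{\nu+1}=0$,
\[
i[H_1,J_I]=2\sum w_x(V_x^*V_x-V_xV_x^*)+\sum_{x=k-1}^{\nu}(w_{x+1}-w_x)\big([V_x,V_{x+1}]+\mathrm{h.c.}\big).
\]
In the first sum we use $V_\nu^*V_\nu\ge\frac14D_\nu$ and, for $k\le x<\nu$,
\[
V_x^*V_x-V_{x+1}V_{x+1}^*=D_x-\tfrac14T_{x+1}T_{x+1}^*\ge\tfrac34D_x .
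\]
In the second sum the terms with $x\le k$ are discarded. So are those with $k<x<\nu$, since there $[V_x,V_{x+1}]=A_{x-1}V_xV_{x+1}A_{x+1}$ and the coefficient is at most $\delta w_x$. The last term vanishes if $\nu=L-1$. Otherwise $V_\nu V_{\nu+1}=0$, while
\begin{equation}\label{end}
V_{\nu+1}V_\nu=D_{\nu-1}V_{\nu+1}V_\nu D_\nu
\end{equation}
has norm at most $\frac12$. The last term therefore contributes at least $-w_\nu d_{\nu-1}d_\nu\ge-w_\nu(d_{\nu-1}^2+\frac14d_\nu^2)$. Altogether,
\[
\bra i[H_1,J_I]\ket\gtrsim\tfrac14\sum w_xd_x^2 .
\]

b) For every $x$, both products of $K_{x-1}$ and $V_x$ vanish, and $[K_x,V_x]=Y_{x+1}S_x$. Using $X_{x+1}S_x=S_x$ and $S_xP_{x+1}=S_x$, we also find
\[
[K_{x+1},S_x]=(Y_{x+2}-Y_{x+1}X_{x+2})S_x-S_xY_{x+2}=-Y_{x+1}S_xX_{x+2}.
\]
Consequently $[K_I,V_{\nu+1}]=0$, $[K_I,V_\nu]=w_\nu Y_{\nu+1}S_\nu$, and
\[
[K_I,V_x]=Y_{x+1}S_x(w_x-w_{x+1}X_{x+2}),\qquad k<x<\nu .
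\]
Replace $w_{x+1}$ by $w_x$ here. The range of $Y_{x+1}S_x$ lies in that of $D_{x-1}$, since $Y$ flips $|2+\ket$, and $1-X_{x+2}$ annihilates $U_x$. So for $k<x\le\nu$ we are left with an operator of norm at most $2w_x$, with $D_{x-1}$ on its left and $D_x$ on its right. Therefore
\[
\bra i[H_1,K_I]\ket\gtrsim-4\sum_{x=k+1}^\nu w_xd_{x-1}d_x\gtrsim-4\sum w_xd_x^2 .
\]

c) We have $i[H_0,K_x]=2\omega P_xX_{x+1}$, which is at least $2\omega(U_{x-1}-D_{x-1})$ for $k<x\le\nu$. As $u_\nu=0$,
\[
\bra i[H_0,K_I]\ket\gtrsim2\omega\sum w_x(u_x^2-d_x^2).
\]

d) Finally $i[H_0,J_x]=\omega(Z_{x+1}S_x-\frac12T_xZ_{x+1})+\mathrm{h.c.}$ For $k<x\le\nu$, the operator in parentheses is a contraction with $D_{x-1}$ on its left and $A_x$ on its right. Since $40\,d_{x-1}a_x\le400\,d_{x-1}^2+a_x^2$,
\[
20\,\bra i[H_0,J_I]\ket\gtrsim-\omega\sum w_x(400\,d_x^2+a_x^2).
\]

Adding twenty times a) to b), c) and d), we bound the left side of \eqref{goal} from below by $\sum w_x\big((1-403\omega)d_x^2+\omega u_x^2\big)$. This proves \eqref{goal}, because $1-403\omega\ge\omega$.
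\end{proof}

\subsection{The Deformed Hamiltonian}

Let $G_{\rm e}$ and $G_{\rm o}$ be the contributions of the even and odd bonds to $G$. Each is a sum of commuting terms. We set
\[
W=e^{-\beta G_{\rm e}}e^{-\beta G_{\rm o}} .
\]
The norm of $G$ grows with $L$, so the expansion in $\beta$ needs some care.

\begin{prop}\label{deform}
There are numerical constants $\delta,\beta_0,C_0>0$ such that the following holds for this $\delta$, for all $L$ and $\eps$, and for $0<\beta\le\beta_0$.\\
i) $\im(WHW^{-1})\le-\beta\big(\frac\omega2F-C_0\eps\big)$.\\
ii) If $b$ acts on the first $r$ sites, then
\[
\|[G,b]\|\le C_{r,\eps}\|b\|,\qquad\|WbW^{-1}-b+\beta[G,b]\|\le C_{r,\eps}\,\beta^2\|b\| ,
\]
where $C_{r,\eps}$ depends on $r$ and $\eps$ only.
\end{prop}
\begin{proof}
i) Work in one sector, with $\beta\le1$. Integrating the derivatives of the two conjugations, we get
\[
WHW^{-1}=H+\beta[H,G]+\sum_yw_yB_y,\qquad
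B_y=\int_0^\beta\big(W_{y,t}[H,g_y]W_{y,t}^{-1}-[H,g_y]\big)\,dt ,
\]
where $W_{y,t}=e^{-tG_{\rm e}}$ for even $y$ and $W_{y,t}=e^{-\beta G_{\rm e}}e^{-tG_{\rm o}}$ for odd $y$. In this conjugation only the factors generated by $g_z$ with $|z-y|\le3$ survive. Hence $\|B_y\|\le C\beta^2$. By Lemma \ref{sector} i) only runs contribute, and by Lemma \ref{wlem} the first four bonds of all runs together contribute at most $C\beta^2\eps$ in norm.

Let then $y\in I=[k,\nu]$ with $y\ge k+4$, and consider the projection
\[
\Xi_y=\sum_{z\in I,\ |z-y|\le4}A_z .
\]
Say that $M$ is localized if $M=\Xi_yM\Xi_y$. For $z\in I$ with $|z-y|\le3$, Lemma \ref{sector} ii) shows that $V_z$ and $P_zY_{z+1}$ are localized. The remaining part $X_zY_{z+1}-Y_zX_{z+1}$ of $g_z$ commutes with $\Xi_y$ and with $H_0$. So $g_z$ commutes with $\Xi_y$. The same is true if $z\notin I$, $|z-y|\le3$ and $w_z\neq0$, since then $z\ge\nu+2$ and the two operators act on different sites. It also follows that $[H,g_y]$ is localized. The only term not covered by what precedes is $[V_{\nu+1}+V_{\nu+1}^*,g_\nu]$, which is a combination of \eqref{end} and its adjoint.

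Thus $B_y$ is localized, and $\im B_y\le C\beta^2\,\Xi_y$. The sum of $w_y\Xi_y$ over these $y$ is at most $CF$, by Lemma \ref{wlem} i). Since $\im[H,G]=-i[H,G]$, Proposition \ref{mourre} yields
\[
\im(WHW^{-1})\le-\beta\big((\omega-C\delta-C\beta)F-C\eps\big).
\]
It remains to choose $\delta$ and $\beta_0\le\frac12$ small.

ii) By Cauchy's estimates it is enough to show $\|WbW^{-1}\|\le C_{r,\eps}\|b\|$ for complex $|\beta|\le1$. Averaging over $e^{i\theta Q}$ splits $b$ into components of norm at most $\|b\|$, each acting on the first $r$ sites and changing $Q$ by a fixed $l$ with $|l|\le2\cdot3^r$. It suffices to treat one component $b_l$ on one sector $m$.

Freeze the weights at their values $w_x(m)$, so that $G_{\rm e},G_{\rm o}$ become sums of two-site operators on all of $\cH$, and let primes refer to the weights $w_x(m+l)$. We have to bound $W'b_lW^{-1}=(W'W^{-1})(Wb_lW^{-1})$. In the second factor only the bonds $x\le r+1$ matter. The first factor is
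\[
W'W^{-1}=e^{-\beta(G_{\rm e}'-G_{\rm e})}\exp\big(-\beta\,e^{-\beta G_{\rm e}}(G_{\rm o}'-G_{\rm o})e^{\beta G_{\rm e}}\big).
\]
As $\|e^{-\beta G_{\rm e}}g_xe^{\beta G_{\rm e}}\|\le C$, its norm is at most $\exp\big(C\sum_x|w_x(m+l)-w_x(m)|\big)$. Lemma \ref{wlem} iii) bounds this uniformly in $m$ and $L$.
\end{proof}

\section{A Uniform Gap}\label{secgap}

We finally attach the reservoir to the chain \eqref{model}. For $0<\kappa<1$ we take the reference state
\[
\sigma=\frac{\kappa^Q}{\tr\kappa^Q}=\tau_1\otimes\dots\otimes\tau_L,\qquad\tau_x=\frac{\kappa^{3^{x-1}n}}{\tr\kappa^{3^{x-1}n}} .
\]
Let $\cD_1$ be a Lindbladian on the first site, in detailed balance with $\tau_1$ and with no other steady state. An example is $\cD_1\rho=\gamma(\tau_1\otimes\tr_1\rho-\rho)$ with any $\gamma>0$, which replaces the first spin by a fresh one at rate $\gamma$.

\begin{thm}\label{thmgap}
There are $\Delta_0>0$ and $\eps_0>0$, depending on $\kappa$ and $\cD_1$ only, such that
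\[
\Delta(-i\Lambda+\cD)\ge\Delta_0
\]
for all $L\ge1$ and all Lindbladians $\cD$ on the first site with $\|\cD-\cD_1\|\le\eps_0$. For $\cD=\cD_1$, the unique steady state is the faithful state $\sigma$.
\end{thm}

\begin{rems}
i) Of the hypotheses of Corollary \ref{corloc}, only the one on the variance fails for $\cD_1$, up to the normalization of $H$. Indeed $\Var_\sigma(H)$ is bounded in $L$, because distant sites are empty with overwhelming probability.\\
ii) At $\kappa=1$, Theorem \ref{thmdb} applies to the replacement dissipator with $O=Q$ and $q\le9^{1-L}$. The gap of the same chain is then exponentially small for almost every $\gamma$.\\
iii) The expectation of $Q$ changes at a rate at most $\|\cD^*(n_1)\|$, while the spectrum of $Q$ has diameter of order $3^L$. The mixing time is therefore at least of order $3^L$, and there is no conflict with the finite speed of propagation.
\end{rems}

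The proof needs two lemmas, which carry the effect of the reservoir to any fixed depth. Let $\Pi_r$ be the orthogonal projection on $\fH$ which projects the first $r$ factors onto the unit vector $\phi_r=(\tau_1\otimes\dots\otimes\tau_r)^{1/2}$. The hypothesis on $\cD_1$ says that $\widehat\cD_1$ is self-adjoint, that $\widehat\cD_1\Pi_1=0$, and that
\begin{equation}\label{coer}
\widehat\cD_1\le-\gamma(1-\Pi_1)\quad\text{for some }\gamma>0 .
\end{equation}

\begin{lem}\label{prop}
For $L>r$, the superoperator $\cA_r=(1-\Pi_r)\Lambda\Pi_r$ acts on the first $r+1$ factors, does not depend on $L$, and satisfies $\cA_r^*\cA_r\ge\alpha_r(\Pi_r-\Pi_{r+1})$ with $\alpha_r>0$.
\end{lem}
\begin{proof}
The terms of $H$ within the first $r$ sites commute with $\phi_r$, and those beyond $r$ give superoperators which commute with $\Pi_r$. Only $h=V_r+V_r^*$ contributes. It commutes with $\phi_{r+1}$ and is off-diagonal in $n_r$. Hence, for a one-site operator $b$,
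\[
\cA_r(b_{r+1}\phi_{r+1})=[h,b_{r+1}]\,\phi_{r+1}.
\]
Since the dimension is finite, it suffices to show that $[h,b_{r+1}]=0$ only if $b$ is scalar. We have $V=\sum_\pm|3\pm\ket\bra0|\otimes M_\pm$, where
\[
M_-=|2+\ket\bra3-|+\tfrac12|1\ket\bra2-|,\qquad
M_+=|2+\ket\bra3+|+\tfrac12|1\ket\bra2+|+\tfrac12|0\ket\bra1| .
\]
So $b$ commutes with $M_\pm$ and $M_\pm^*$. The vector $|3-\ket$ spans an eigenspace of $M_-^*M_-$, hence is an eigenvector of $b$. The same eigenspace of $b$ then contains $|2+\ket=M_-|3-\ket$, $|3+\ket=M_+^*|2+\ket$, $|1\ket=2M_+|2+\ket$, $|0\ket=2M_+|1\ket$ and $|2-\ket=2M_-^*|1\ket$.
\end{proof}

\begin{lem}\label{hypo}
For $r\ge1$ and $\eta>0$ there are a self-adjoint superoperator $\cB$ on the first $r$ factors and a constant $C$ such that, for all $L>r$,
\[
1-\Pi_r\le i[\Lambda,\cB]+C(1-\Pi_1)+\eta .
\]
\end{lem}
\begin{proof}
We use induction on $r$, the case $r=1$ being trivial. Let $\cB'=i(\cA_r^*-\cA_r)/2\alpha_r$ and $\cT=i[\Lambda,\cB']$. Then $\cT$ is self-adjoint and bounded uniformly in $L$, and
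\[
\Pi_r\cT\Pi_r=\cA_r^*\cA_r/\alpha_r\ge\Pi_r-\Pi_{r+1}.
\]
By the Cauchy--Schwarz inequality, $\cT\ge\Pi_r\cT\Pi_r-\eta/2-C'(1-\Pi_r)$ for some $C'>0$. Thus
\[
1-\Pi_{r+1}\le\cT+\eta/2+(C'+1)(1-\Pi_r).
\]
Now apply the induction hypothesis with $\eta/(2C'+2)$ in place of $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmgap}]
We first choose the parameters, all independently of $L$. Put $\eta=\omega/160$, and fix $\eps$ with $C_0\eps\le\eta$. Since $\tr\sigma Q\le11\sum_x3^{x-1}\kappa^{3^{x-1}}$ is bounded in $L$, there is $N\geq 1$ such that the event $Q>N$ has probability at most $\frac14$ in $\sigma$. Fix $r$ with $R_r\ge N+1$ and $3^{r-2}>N$. By Lemma \ref{hypo} there are $\cB$ and $C_1$ with
\begin{equation}\label{chooseB}
\tfrac{3\omega}4(1-\Pi_r)\le i[\Lambda,\cB]+C_1(1-\Pi_1)+\eta .
\end{equation}
Assume for the moment that $L>r$.

Let $p$ be the projection onto $Q_{\le r}\le N$, let $e$ be the projection onto the configurations with an occupied site beyond $r$, and put $\Theta=pe$. We claim that $F\ge\Theta/2$. Both sides are diagonal in the occupation numbers. In a configuration with $\Theta=1$, let $x+1$ be the first occupied site beyond $r$. Then $Q_{\le x}\le N<3^{x-2}$, so that $m_{x-1}=m_x=0$, $\varrho_x\le N$ and $n_x=0$. Hence $A_x=1$ and $w_x\ge\frac12$, as claimed. By Proposition \ref{deform} i), the operator $\widetilde H=WHW^{-1}$ satisfies
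\begin{equation}\label{imH}
\im\widetilde H\le-\beta\big(\tfrac\omega4\Theta-\eta\big).
\end{equation}

Next we show that \eqref{chooseB} and \eqref{imH} together control all directions in $\fH$ but one. Let the superscripts $\mathrm L$ and $\mathrm R$ denote left and right multiplication. By the choice of $N$,
\[
\|(1-p^{\rm L})\Pi_r\|=\|(1-p)\phi_r\|_{\fH}\le\tfrac12 .
\]
Two orthogonal projections satisfy $\|\Pi+\Pi'\|\le1+\|\Pi\,\Pi'\|$, so that $p^{\rm L}+1-\Pi_r\ge\frac12$. As $e^{\rm L}$ acts on the other factors, $\Theta^{\rm L}+1-\Pi_r\ge\frac12e^{\rm L}$. The same holds on the right. The projections $1-e^{\rm L}$, $1-e^{\rm R}$ and $\Pi_r$ commute, and their product $\Pi_*$ has rank one. Therefore
\begin{equation}\label{rankone}
\Theta^{\rm L}+\Theta^{\rm R}+3(1-\Pi_r)\ge\tfrac12\big(e^{\rm L}+e^{\rm R}+1-\Pi_r\big)\ge\tfrac12(1-\Pi_*).
\end{equation}

We now deform the generator. Let $\cW\xi=W\xi W^*$ and $\cG=G^{\rm L}+G^{\rm R}$, and set
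\[
\cM=\cW e^{-\beta\cB}\big(-i\Lambda+\widehat\cD\big)e^{\beta\cB}\cW^{-1},
\]
which is similar to $-i\Lambda+\cD$. All error terms below are uniform in $L$. Take first $\cD=\cD_1$. The inner conjugation gives $-i\Lambda+\cS$, where $\cS$ acts on the first $r+1$ factors and
\[
\cS=\widehat\cD_1-\beta\,i[\Lambda,\cB]-\beta[\cB,\widehat\cD_1]+O(\beta^2).
\]
A superoperator on these factors is a combination of a fixed finite set of maps $\xi\mapsto b\xi b'$. So Proposition \ref{deform} ii) gives
\[
\cW\cS\cW^{-1}=\widehat\cD_1-\beta\,i[\Lambda,\cB]-\beta[\cB+\cG,\widehat\cD_1]+O(\beta^2).
\]
The last commutator has zero real part, because both of its entries are self-adjoint. Moreover $\cW(-i\Lambda)\cW^{-1}\xi=-i\widetilde H\xi+i\xi\widetilde H^*$, and this superoperator has real part $(\im\widetilde H)^{\rm L}+(\im\widetilde H)^{\rm R}$. From \eqref{coer} and \eqref{imH} we obtain
\[
\re\cM\le-\gamma(1-\Pi_1)-\beta\,i[\Lambda,\cB]-\tfrac{\beta\omega}4\big(\Theta^{\rm L}+\Theta^{\rm R}\big)+2\beta\eta+C_2\beta^2 .
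\]
Fix $\beta\le\beta_0$ with $C_1\beta\le\gamma$ and $C_2\beta\le\eta$. Then \eqref{chooseB} and \eqref{rankone} imply
\[
\re\cM\le-\tfrac{\beta\omega}8(1-\Pi_*)+4\beta\eta .
\]
Replacing $\cD_1$ by $\cD$ changes $\cM$ by at most $C_3\|\cD-\cD_1\|$ in norm. This follows again from Proposition \ref{deform} ii), since $\sigma$ is a product state and $\widehat\cD$ acts on the first factor only. If $C_3\eps_0\le\beta\eta$, Lemma \ref{fan} yields
\[
\Delta(-i\Lambda+\cD)\ge\frac{\beta\omega}8-10\beta\eta=\frac{\beta\omega}{16}\qquad\text{for all }L>r .
\]

There remain the finitely many lengths $L\le r$. Let $\xi\in\fH_0$ be an eigenvector of $-i\Lambda+\widehat\cD_1$ with an eigenvalue on the imaginary axis. By \eqref{coer}, $\Pi_1\xi=\xi$, so $\xi$ is an eigenvector of $\Lambda$. If $\Pi_j\xi=\xi$ and $j<L$, then $\cA_j\xi=0$, and Lemma \ref{prop} gives $\Pi_{j+1}\xi=\xi$. Thus $\xi$ is a multiple of $\sigma^{1/2}$, which contradicts $\xi\in\fH_0$. The gap is therefore positive for $\cD_1$, and by continuity it is bounded below in a neighbourhood of $\cD_1$. Decreasing $\eps_0$ and $\Delta_0$ if necessary completes the proof.
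\end{proof}

\begin{thebibliography}{MRSCT}
\bibitem[BCD]{BCD} P. Briet, J.-M. Combes, P. Duclos, On the location of resonances for Schr\"odinger operators in the semiclassical limit I, J. Math. Anal. Appl. 126 (1987), 90--99.
\bibitem[F]{F} K. Fan, On a theorem of Weyl concerning eigenvalues of linear transformations II, Proc. Nat. Acad. Sci. USA 36 (1950), 31--35.
\bibitem[FLT]{FLT} D. Fang, J. Lu, Y. Tong, Mixing time of open quantum systems via hypocoercivity, Phys. Rev. Lett. 134 (2025), 140405.
\bibitem[H]{H} M. Herman, Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension 2, Comment. Math. Helv. 58 (1983), 453--502.
\bibitem[HNHU]{HNHU} T. Haga, M. Nakagawa, R. Hamazaki, M. Ueda, Liouvillian skin effect: slowing down of relaxation processes without gap closing, Phys. Rev. Lett. 127 (2021), 070402.
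\bibitem[K]{K} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.
\bibitem[L]{L} B. Lian, Quantum breakdown model: from many-body localization to chaos with scars, Phys. Rev. B 107 (2023), 115171.
\bibitem[LL]{LL} B. Li, J. Lu, Quantum space-time Poincar\'e inequality for Lindblad dynamics, arXiv:2406.09115.
\bibitem[LPS]{LPS} G. T. Landi, D. Poletti, G. Schaller, Nonequilibrium boundary-driven quantum systems: models, methods, and properties, Rev. Mod. Phys. 94 (2022), 045006.
\bibitem[M]{M} E. Mourre, Absence of singular continuous spectrum for certain self-adjoint operators, Commun. Math. Phys. 78 (1981), 391--408.
\bibitem[MRSCT]{MRSCT} J. A. Monta\~n\`a-L\'opez, B. Roos, S. Stengele, \'A. Capel, R. Trivedi, Is rapid mixing stable?, arXiv:2609.36016.
\bibitem[MS]{MS} T. Mori, T. Shirai, Resolving a discrepancy between Liouvillian gap and relaxation time in boundary-dissipated quantum many-body systems, Phys. Rev. Lett. 125 (2020), 230604.
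\bibitem[NP]{NP} Noise placement and global mixing in open quantum systems, preprint, arXiv:2612.13133.
\bibitem[P]{P} T. Prosen, Third quantization: a general method to solve master equations for quadratic open Fermi systems, New J. Phys. 10 (2008), 043026.
\bibitem[R]{R} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.
\bibitem[SLRP]{SLRP} P. Sala, J. Lehmann, T. Rakovszky, F. Pollmann, Dynamics in systems with modulated symmetries, Phys. Rev. Lett. 129 (2022), 170601.
\bibitem[Ve]{Ve} E. Vesentini, On the subharmonicity of the spectral radius, Boll. Un. Mat. Ital. (4) 1 (1968), 427--429.
\bibitem[Vi]{Vi} C. Villani, \emph{Hypocoercivity}, Mem. Amer. Math. Soc. 202 (2009), no. 950.
\bibitem[YS]{YS} K. Yamanaka, T. Sasamoto, Exact solution for the Lindbladian dynamics for the open XX spin chain with boundary dissipation, arXiv:2104.11479.
\bibitem[Z]{Z} M. \v Znidari\v c, Relaxation times of dissipative many-body quantum systems, Phys. Rev. E 92 (2015), 042143.
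\bibitem[Zh]{Zh} Y.-N. Zhou, Universal predictors for mixing time more than Liouvillian gap, arXiv:2601.06256.
\bibitem[ZWC]{ZWC} B. Zhou, X. Wang, S. Chen, Exponential size scaling of the Liouvillian gap in boundary-dissipated systems with Anderson localization, arXiv:2201.02085.
\end{thebibliography}

\end{document}
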